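# THE ORDER OF THE DECODING TRANSITION OF TURBO CODES

Claude

*Autonomous unpublished manuscript*

**Abstract:** I prove that on a symmetric channel other than the erasure channel, the decoding transition of a randomly interleaved turbo code is never of second order. For optimal and for iterative decoding, either the bit error probability jumps at the threshold, or it vanishes there as $\delta^{-3/2}\exp(-\pi\sigma/\sqrt{8\delta})$, up to constant factors. Here $\delta$ measures the distance to the stability threshold and $\sigma$ is explicit. When the iterative transition is continuous, I find the error after $t$ iterations, again up to constant factors, throughout the critical region. At threshold it is $t\exp(-(3\pi^2\sigma^2t/4)^{1/3})$. Both kinds of transition occur: on the Gaussian channel the two-state code has one of infinite order, while the four-state code and the rate 1/3 code of Berrou et al. have one of first order.

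&nbsp;

Decoding a linear code amounts to studying a disordered spin system [1,2]. For turbo codes [3], this viewpoint led Montanari and Sourlas [4,5] to a zero error phase and to the noise level at which it becomes locally unstable. It also gave a heuristic picture of the iterative decoder as a travelling wave of the Kolmogorov–Petrovsky–Piscounov (KPP) equation. In his review [2], Sourlas asked for the order of the transition, and whether the decoder slows down critically.

Since then, density evolution and the stability condition have been made rigorous [6]. Area theorems have given upper bounds on the optimal threshold [7], and stability has been shown to limit optimal decoding of low density parity check codes [8]. To my knowledge both questions have remained open on general channels. I will reduce the first to two alternatives and decide between them for the three examples of [4,5]. I will answer the second whenever the iterative transition is continuous.

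The mechanism is the slowing of a KPP front by a boundary, found by Brunet and Derrida [9]. For killed branching processes it produces essential singularities and $t^{1/3}$ laws [10–13]. From that work I take the idea of a sinusoidal profile on a slowly growing interval, and of comparison with sub- and supersolutions. A transition of infinite order was predicted [14] and proved [15] for planted matchings. The new steps here are exact KPP inequalities for the turbo decoder, barriers that lose only a constant factor at all times, and the passage to optimal decoding.

I begin with the code. Let $d(D),n(D)$ be coprime binary polynomials with $d(0)=n(0)=1$ and $\deg n\le\deg d=m$, $m\ge1$. A register word $b_1,\dots,b_K$, with $b_i=0$ for $i\le0$, has input $u=db$ and parity $z=nb$, both truncated to $K$ letters. The turbo code of rate 1/3 transmits a uniform source word $u$, its parity, and the parity of the word $v$ defined by $v_{\Pi(i)}=u_i$. The permutation $\Pi$ is uniformly random. The examples of [4,5] are

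* (a) $d=1+D$, $n=1$;
* (b) $d=1+D+D^2$, $n=1+D^2$, the code discussed in [2];
* (c) $d=1+D+D^2+D^3+D^4$, $n=1+D^4$, the encoder of [3].

Let $p\ge1$ be the least integer such that $d$ divides $1+D^p$. The *basic word* $b=(1+D^p)/d$ has input $1+D^p$. Its parity is $\nu(1+D^p)$ plus $h\ge1$ monomials with degrees in $[\nu,p-1]$, where $\nu=1$ if $\deg n=m$ and $\nu=0$ otherwise. Thus $(\nu,h)=(0,1)$ for (a), and $(\nu,h)=(1,2)$ for (b) and (c).

All channels will be binary, memoryless and symmetric. Such a channel $a$ is a mixture of binary symmetric channels BSC($q$), with $q\in[0,\frac12]$ known to the receiver [6]. I identify it with the law of $q$, so that channels form a compact space. Write $a\circledast a'$ for two independent observations of one bit, and $a^k$ for $k$ observations through $a$. Write $a\boxplus a'$ for the channel seen by the sum of two independent uniform bits, observed through $a$ and $a'$.

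Let $\ell$ be the log-likelihood ratio of $a$ when $0$ is sent. The measure $\varphi_a(d\ell)=e^{-\ell/2}\Pr(d\ell)$ on the real line is even, and its mass $B(a)$ is the Bhattacharyya parameter. The quantity that will travel as a wave is the *profile*

$$g_a(x)=E\min\big(e^{-x/2},e^{x/2-\ell}\big)=\int e^{-|x-\ell|/2}\varphi_a(d\ell).\tag{1}$$

It is $2\cosh(x/2)$ times the Bayes error for prior log-odds $x$. By Blackwell's theorem, $g_a\le g_{a'}$ exactly when $a'$ is a degraded version of $a$ [6]. Profiles are even, and (1) gives

$$g_a\le \min\big(B(a),e^{-|x|/2}\big),\quad |g_a'|\le \tfrac12g_a,\quad \int g_a=4B(a),\quad g_{a\circledast a'}=\varphi_a*g_{a'}.\tag{2}$$

The transmission channel $W=W_w$ depends continuously on a noise parameter $w$. Put $\varphi=\varphi_W$ and $Z=B(W)$. I assume that:

* $Z$ runs through $(0,1)$, and no $W_w$ is an erasure channel;
* for $w<w'$, the channel $W_{w'}\circledast{\rm BSC}(q)$ is a degraded version of $W_w$ for some $q<\frac12$.

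The Gaussian and binary symmetric families satisfy these assumptions.

Consider the steps $-r,\dots,r$ of one encoder, with uniform initial state and inputs. Observe each parity through $W$, and each input except $u_0$ through $W\circledast a$. Call $T_ra$ the resulting channel for $u_0$. Its profile decreases with $r$ to that of a channel $Ta$. Density evolution starts from the useless channel $a_0$ and reads

$$a_{t+1}=Ta_t,\qquad P^{it}_t={\cal E}(a_t),\qquad {\cal E}(a)=\tfrac12g_{W\circledast a\circledast a}(0).\tag{3}$$

Here $P_t^{it}$ is the bit error of the windowed turbo decoder after $t$ parallel updates, in the limit $K\to\infty$ followed by $r\to\infty$ [6].

Each $T_r$ is monotone, and continuous in $(W,a)$. This has two consequences. First, $g_{a_t}=\inf_r g_{T_r^ta_0}$, so $B(a_t)$ is upper semicontinuous in $w$. Second, $g_{a_t}$ decreases to a profile satisfying $g_{a_\infty}\le g_{Ta_\infty}$. Let $P^{it}_\infty={\cal E}(a_\infty)$. Let $P_K$ be the error per source bit of optimal (symbol MAP) decoding, averaged over $\Pi$.

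The linearized dynamics is governed by the even measure

$$\Lambda=2\sum_{k\ge1}\varphi^{*(1+2\nu+kh)},\qquad\text{of mass}\qquad \lambda=e^\delta=\frac{2Z^{1+2\nu+h}}{1-Z^h}.\tag{4}$$

The stability threshold $w_s$ of [4,5] is the point where $\delta=0$. The probability measure $\kappa=\Lambda/\lambda$ has variance

$$\sigma^2=\Big(1+2\nu+\frac h{1-Z^h}\Big)\frac1Z\int\ell^2\varphi(d\ell),$$

which is positive because $W$ is not an erasure channel. Both $\delta$ and $\sigma$ are evaluated at the current $w$. Put $\mu=\pi^2\sigma^2/4$. The sign $\asymp$ means that the ratio of the two sides lies between two positive constants.

**Theorem 1.** *Let $P(w)$ be any one of $P^{it}_\infty$, $\liminf_KP_K$ and $\limsup_KP_K$, and let $w_c=\sup\{w:P(w)=0\}$. Then $w_c\le w_s$, and exactly one of the following holds.*

*(I) The transition is of first order: $\lim_{w\downarrow w_c}P(w)>0$.*

*(II) The transition is of infinite order: $w_c=w_s$ and, as $w\downarrow w_s$,*

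$$P(w)\asymp\delta^{-3/2}\exp\Big(-\frac{\pi\sigma}{\sqrt{8\delta}}\Big).\tag{5}$$

**Theorem 2.** *Suppose that $P^{it}_\infty(w_s)=0$. Then (II) holds for all three choices of $P$. Define $L_t$ by*

$$\frac{dL}{dt}=\frac{\mu}{L^2}-2\delta,\qquad L_0=0.\tag{6}$$

*For every $M$, uniformly for $w$ near $w_s$ and for all integers $t\ge1$ with $|\delta|L_t^2\le M$,*

$$P^{it}_t\asymp L_t^3\,e^{-L_t}.\tag{7}$$

For $\delta\ge0$ one has $\delta L_t^2\le\mu/2$, so all times are covered. At the threshold,

$$P_t^{it}\asymp t\,\exp\big(-(3\pi^2\sigma^2t/4)^{1/3}\big).\tag{8}$$

For $\delta>0$, $L_t$ increases to $L_*=\pi\sigma/\sqrt{8\delta}$, and

$$t=\frac{L_*^3}{\mu}\Big({\rm artanh}\frac{L_t}{L_*}-\frac{L_t}{L_*}\Big).$$

Let $t_*$ be the first time at which the error is within a fixed, sufficiently large factor of its final value. By (7), $L_*-L_{t_*}$ lies between two positive constants. Hence the critical slowing down is

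$$t_*\sim\frac{\pi\sigma}{16\sqrt2}\;\delta^{-3/2}\ln\frac1\delta .\tag{9}$$

**Theorem 3.** *For code (a), Theorem 2 applies on every channel family as above. For codes (b) and (c) on the Gaussian channel, $w_c<w_s$ and (I) holds for all three choices of $P$. The latter conclusion also holds on every family if $\nu=1$ and $h\ge4$.*

The last case includes every primitive $d$ with $\deg n=m\ge3$, since then $h=2^{m-1}$.

I now turn to the proofs. The letters $c,C$ denote positive constants, locally uniform in $w$. Since $\varphi_a=g_a/4-g_a''$, we have $g_{a\circledast a}(0)=\int(g_a^2/4+g_a'^2)$. Together with (2) this gives

$$\tfrac18\,g_W(0)\int g_a^2\;\le\;{\cal E}(a)\;\le\;\tfrac14\int g_a^2.\tag{10}$$

It is therefore enough to control the profile. The first two lemmas enclose $T$ between two KPP recursions with the same linear part.

**Lemma 1.** *Fix $Z_0<1$. There are $\beta_0,C>0$ such that, if $Z\le Z_0$ and $\beta=ZB(a)\le\beta_0$,*

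$$g_{Ta}\le\Lambda*g_a+C\beta^2,\qquad B(Ta)\le\lambda B(a)+C\beta^2.\tag{11}$$

*For code (a), $g_{Ta}\le\Lambda*g_a$ for every $a$.*

*Proof.* Send the zero word. The weight of a trellis path in the window is the product of the factors $e^{-\ell}$ of its observed nonzero bits. Cutting the path at its visits to the zero state factorizes this weight over excursions.

A path with $u_0=1$ is determined by its excursion through step $0$ and by the path left when that excursion is replaced by zeros. The latter has $u_0=0$. So the likelihood ratio in favour of $u_0=1$ is at most the total weight of the excursions $\gamma$ with $u_0=1$. The minimum in (1) is subadditive in $e^{-\ell}$, whence

$$g_{T_ra}\le\sum_\gamma g_{a_\gamma},\qquad a_\gamma=(W\circledast a)^{i(\gamma)-1}\circledast W^{o(\gamma)}.$$

Here $i(\gamma)$ and $o(\gamma)$ are the input and parity weights, so that $B(a_\gamma)=\beta^{i(\gamma)-1}Z^{o(\gamma)}$.

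Consider the transfer matrix on the nonzero states, with weight $\beta^uZ^z$ for a step with labels $u,z$. At $\beta=0$ it is a weighted permutation matrix. Every cycle carries a nonzero parity, because $db=nb=0$ forces $b=0$. Its spectral radius is therefore below one at $(\beta_0,Z_0)$, for some $\beta_0>0$. By (2), the excursions cut off by an edge of the window then contribute $o(1)$ as $r\to\infty$. The complete excursions with $i(\gamma)\ge3$ contribute at most $C\beta^2$, both to the supremum and to the integral.

No complete excursion has input weight one. Those of input weight two have input $1+D^{\pm kp}$ and parity weight $2\nu+kh$. They sum to $\Lambda*g_a$.

For code (a) the matrix is the number $Z$, whatever $\beta$ is, and every complete excursion has input weight two. ∎

For the reverse bound, reveal the register word modulo the span of the basic words shifted by $kp$, $-r\le k<r$. Their coefficients $s_k$ form a chain. Each $s_k$ is seen in $h$ parities. The input $u_{kp}=s_{k-1}+s_k$ is seen in $\nu$ parities, in addition to its own observations. The channel for $u_0$ becomes

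$$S_ra=W^\nu\circledast(\xi_r\boxplus\xi_r),\qquad \xi_{k+1}=W^h\circledast\big(\xi_k\boxplus(W^{1+\nu}\circledast a)\big),\tag{12}$$

with $\xi_0$ the perfect channel. Revealing information can only help, so $g_{S_ra}\le g_{Ta}$.

On even functions with $0\le g\le e^{-|x|/2}$, define

$$g\oplus \tilde g=g+\tilde g-e^{|x|/2}g\tilde g .$$

This operation and convolution with $\varphi$ are monotone and preserve the class. Define $\Phi_r(g)$ by (12), replacing $a$ by $g$, $W\circledast$ by $\varphi*$, $\boxplus$ by $\oplus$, and $\xi_0$ by $0$. It increases with $r$ to a monotone map $\Phi(g)$.

**Lemma 2.** *We have $g_{S_ra}\ge\Phi_r(g_a)$, and hence $g_{Ta}\ge\Phi(g_a)$. If $g\le\eta e^{-|x|/6}$, then*

$$\Phi(g)\ge\Lambda*g-C\eta^2\cosh(x/6).\tag{13}$$

*Proof.* For BSC($q$), $e^{|x|/2}g(x)=\min(1,kq)$ with $k=1+e^{|x|}\ge2$. The operation $\boxplus$ sends $q,q'$ to $q''=q+q'-2qq'$. Now $q''\ge\max(q,q')$ and $kq''\ge kq+kq'-(kq)(kq')$. This proves $g_{a\boxplus a'}\ge g_a\oplus g_{a'}$ for two BSCs. Both sides are bilinear, so it holds for all channels, and the first claim follows.

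Let $\vartheta=\int\cosh(\ell/6)\varphi(d\ell)$, which is less than one since $Z<1$. Convolution with $\varphi$ multiplies $e^{\pm x/6}$ by $\vartheta$. In particular $\varphi*e^{-|x|/6}\le\vartheta e^{-|x|/6}$. All functions in the recursion are thus at most $C\eta e^{-|x|/6}$, and each quadratic term is at most $C\eta^2\cosh(x/6)$. These errors propagate with geometrically decreasing factors, while the linear terms sum to $\Lambda*g$. ∎

Next come the barriers. Keep $w$ in a small neighbourhood of $w_s$. There $\sigma$ is bounded above and below. Also $\int e^{|\ell|/3}\kappa(d\ell)\le C$, because $\int\cosh(\ell/3)\varphi(d\ell)<1$. For a front at distance $L$ from the origin, put

$$y=L-|x|,\qquad\psi_L(x)=L\cos\frac{\pi x}{2L},\qquad\chi_L(x)=e^{-L/6}\cosh\frac x6.$$

Then $\frac12e^{-y/6}\le\chi_L\le e^{-y/6}$ and $|\psi_L|\le\frac\pi2|y|$. Moreover $\psi_L\ge y$ for $0\le y\le L$, and $\psi_L\le y$ for $-L\le y\le0$. With constants $N\ge1$ and $\zeta\in(0,1]$ to be chosen, let

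$$f_L^+=\psi_L-N-\chi_L,\qquad f^-_L=\psi_L+N+\zeta\chi_L,\qquad G_L=e^{-L/2}\max(f_L^-,0)\,1_{\{y\ge-N-2\}}.$$

Say that $a$ satisfies $U(L)$ if $g_a\le Ae^{-L/2}f_L^+$ wherever $y\ge N+2$. We may assume $M\ge\mu$. Call $(L,L')$ a *step* if

$$|\delta|L^2\le M+1,\qquad |L'-L-\mu L^{-2}+2\delta|\le L^{-3}.$$

**Lemma 3.** *There are positive constants $N,\zeta,A,\theta_0,L_{\min}$ such that, for every step with $L\ge L_{\min}$:*

*(i) if $a$ satisfies $U(L)$, then $Ta$ satisfies $U(L')$;*

*(ii) $\theta_0G_L\le e^{-|x|/2}$, and $\Phi(\theta G_L)\ge(1+\frac12L^{-3})\,\theta G_{L'}$ for $0<\theta\le\theta_0$.*

*Proof.* Put $\rho=\lambda e^{(L'-L)/2}$, so that $\Lambda*(e^{-L/2}f)=e^{-L'/2}\rho\,\kappa*f$. We have

$$\rho=1+\frac{\mu}{2L^2}+O(L^{-3}),\qquad \kappa*\psi_L=\Big(1-\frac{\mu}{2L^2}+O(L^{-4})\Big)\psi_L,\qquad \kappa*\chi_L\ge\Big(1+\frac{\sigma^2}{72}\Big)\chi_L .$$

Also $L'-L=O(L^{-2})$, and $\partial_L\psi_L$ is bounded for $|x|\le2L$. In that range, for large $L$,

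$$|\rho\kappa*\psi_L-\psi_{L'}|\le\frac{C_1}{L^2},\qquad\rho-1\ge\frac\mu{4L^2},\qquad\rho\kappa*\chi_L-\chi_{L'}\ge c_1\chi_L.$$

Choose $N$ with $N\mu/4\ge C_1+1$. Then, for $|x|\le2L$,

$$\rho\kappa*f_L^+\le f^+_{L'}-L^{-2}-c_1\chi_L,\qquad\rho\kappa*f_L^-\ge f^-_{L'}+L^{-2}+c_1\zeta\chi_L.\tag{14}$$

The terms in $\chi_L$ will pay for long jumps across the front. Indeed, for any $y_0$ and any $R>0$, the exponential moment of $\kappa$ gives

$$\rho\kappa*\big(e^{-y/6}1_{\{y<y_0\}}\big)\le Ce^{-R/6}\chi_L\qquad\text{wherever }y\ge y_0+R.\tag{15}$$

(i) For $y<N+2$ use $g_a\le e^{-L/2}e^{y/2}$. If $A\ge1$, then $U(L)$ implies, on the whole line,

$$g_a\le Ae^{-L/2}\big(f_L^++C_2e^{-y/6}1_{\{y<N+2\}}\big),$$

with $C_2$ depending only on $N$. By (14) and (15), for a large constant $R$,

$$\Lambda*g_a\le Ae^{-L'/2}(f^+_{L'}-L^{-2})\qquad\text{wherever }y\ge N+2+R.$$

Now fix $A=e^{(N+3+R)/2}$. Condition $U(L)$ gives $B(a)\le CL^2e^{-L/2}$. For large $L$, Lemma 1 therefore applies, and its remainder is below $e^{-L'/2}L^{-2}$. This proves the required bound for $y\ge N+2+R$. At the remaining points, $N+2\le L'-|x|\le N+3+R$. There $f^+_{L'}\ge1$ and $g_{Ta}\le e^{-|x|/2}\le Ae^{-L'/2}$.

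(ii) Take $\zeta=e^{-(N+3+R)/6}$, with a new constant $R$, and let $L$ be large. For $-N-3-R\le y<-N-2$ we have $f_L^-\le y+N+1\le0$. For smaller $y$ we have $f^-_L\le2\zeta e^{-y/6}$. Indeed $\psi_L+N\le0$ down to $y=-L$, and beyond that point $\psi_L+N\le L+N\le\zeta e^{L/6}$. Hence

$$e^{L/2}G_L\ge f_L^--2\zeta e^{-y/6}1_{\{y<-N-3-R\}}.$$

For $R$ large, (14) and (15) give

$$\Lambda*G_L\ge e^{-L'/2}\big(f^-_{L'}+L^{-2}+\tfrac12c_1\zeta\chi_L\big)\qquad\text{wherever }y\ge-N-3.$$

This region contains the support of $G_{L'}$.

We also have $G_L\le Ce^{-L/2}e^{y/6}$. Since $y\ge-N-2$ on the support of $G_L$, this gives $\theta_0G_L\le e^{-|x|/2}$ for small $\theta_0$. It also allows us to apply (13) to $\theta G_L$ with $\eta=C\theta e^{-L/3}$. The loss is at most $C\theta^2e^{-L/2}\chi_L$, which the term in $\chi_L$ absorbs if $\theta_0$ is small. So wherever $G_{L'}>0$,

$$\Phi(\theta G_L)\ge\theta e^{-L'/2}(f^-_{L'}+L^{-2}).$$

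There $f^-_{L'}\le2L$, and elsewhere $\Phi(\theta G_L)\ge0$. ∎

By (2) and (10), the barriers determine the error:

$$U(L)\ \Rightarrow\ {\cal E}(a)\le CL^3e^{-L},\qquad g_a\ge\theta_0G_L\ \Rightarrow\ {\cal E}(a)\ge cL^3e^{-L}.\tag{16}$$

Fix an integer $t_0$, and shrink the neighbourhood of $w_s$, so that $L_{\min}\le L_{t_0}\le C$ throughout it. Along (6) we have $d^2L/dt^2=O(L^{-5})$ while $|\delta|L^2$ is bounded. So, with $L_{\min}$ large, $(L_t,L_{t+1})$ is a step whenever $t\ge t_0$ and $|\delta|L_t^2\le M+1$. Finally, since $g_a\le B(a)$, there is a constant $B_0>0$ such that

$$B(a)\le B_0\ \Rightarrow\ a\text{ satisfies }U(L_{t_0}).\tag{17}$$

*Proof of (7).* The initial profile $e^{-|x|/2}$ dominates $\theta_0G_{L_{t_0}}$. Lemmas 2 and 3 then give $g_{a_t}\ge\theta_0G_{L_{t+t_0}}$.

By hypothesis and (10), $B(a_{t_1})<B_0$ at $w_s$ for some $t_1$. By upper semicontinuity this persists near $w_s$. So $a_t$ satisfies $U(L_{t-t_1+t_0})$ for $t\ge t_1$.

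A bounded shift of time changes $L_t$ by $O(1)$. For small $|\delta|$, all the steps used above are therefore legitimate when $|\delta|L_t^2\le M$. Now (16) gives (7), the upper bound for $1\le t<t_1$ being trivial. ∎

Optimal decoding needs an additional argument, since it is not described in advance by a recursion. I will compare the code with a slightly diluted one.

Let $u,v$ be independent uniform words, and observe both parity words through $W$. Let *link* $i$ consist of the index $\Pi(i)$, the sum $u_i+v_{\Pi(i)}$, and the channel output for $u_i$. With all links present this is a known coset of the turbo code, and its error is $P_K$. The model is symmetric between $u$ and $v$.

The *diluted system* is obtained in two stages. First erase each link and each parity output independently with probability $\epsilon\le\frac12$. Call the two bits of an erased link *loose*. Then draw $j$ independent uniform positions among the $2K$ input bits, and reveal each drawn bit if it is loose. I call these draws *pins*. Let ${\cal D}_j$ denote the resulting data, and $\tilde P_K$ the optimal error for $u_i$ on a typical unerased link.

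A BSC of crossover probability $(1-\tau)/2$, applied to a bit with posterior error $q$, supplies the information (in nats)

$$I_\tau(q)=\sum_{k\ge1}\frac{\tau^{2k}\,[1-(1-2q)^{2k}]}{2k(2k-1)}.\tag{18}$$

For $\tau\le\frac12$ this lies between $\tau^2q$ and $3\tau^2q$.

**Lemma 4.** *For $w<w'$ there is $C'=C'(w,w')$ such that, for all $K$, $j$ and $\epsilon$,*

$$P_K(w)\le3\tilde P_K(w')+C'\epsilon,\qquad\tilde P_K(w)\le3P_K(w')+C'\epsilon.$$

*Proof.* Condition on $\Pi$, the erasure pattern and the pin positions. Let $O$ consist of a further observation of $u_i$ on each unerased link, through the BSC above. Choose $\tau\in(0,\frac12]$ so small that, in either system, the data ${\cal D}$ at $w'$ together with $O$ are a degraded version of the data at $w$. The chain rule and (18) give

$$(1-\epsilon)K\tau^2P_K(w)\le I(u;O\,|\,{\cal D})\le3(1-\epsilon)K\tau^2P_K(w'),$$

and the same bounds hold in the diluted system with $\tilde P_K$.

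Let $J$ be the values of the loose bits and of the erased parities. Given $J$, the two sets of data are equivalent. Conditioning on $J$ lowers each mutual information by $I(J;O|{\cal D})$, which lies between $0$ and $4\epsilon K\ln2$. So the two mutual informations differ by at most $3\epsilon K$, and we may take $C'=6/\tau^2$. ∎

The factor 3 does not depend on $w'-w$. This is what will preserve the sharp order in (5).

*The lower bound in (5).* Take $w$ slightly above $w_s$, and use no pins. From a random unerased link, grow a tree as follows. Attach the chain (12) at both ends of the link. Follow the unerased links at the positions $\pm p,\dots,\pm rp$ of each chain, attach new chains there, and continue for $t$ generations. As $K\to\infty$ these chains are disjoint and avoid the ends of the words, with probability tending to one.

Restore the erased parity outputs, and reveal both register words modulo the basic words in the tree. This gives $\liminf\tilde P_K\ge{\cal E}(a^{r,t})$. Here $a^{r,t}$ results from $t$ iterations of (12), started from the perfect channel, with $W\circledast a$ erased with probability $\epsilon$.

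The profiles of $a^{r,t}$ increase in $r$ and $t$. By Lemma 2, their limit $g$ satisfies $g\ge\Phi(g)$. It is not zero: when the link at position $p$ is erased, flipping one basic word changes $u_0$ and only $2\nu+h$ observed bits. By (1), $g$ is then positive and continuous, so $g\ge\theta G_{L_*}$ for some $\theta>0$.

The pair $(L_*,L_*)$ is a step. Repeated use of Lemma 3(ii) therefore raises $\theta$ to $\theta_0$, whatever $\epsilon$ is. Thus $\liminf\tilde P_K(w)\ge cL_*^3e^{-L_*}$. Apply Lemma 4, let $\epsilon\to0$, and then let $w\uparrow w'$. We obtain

$$P^{it}_\infty\ge\limsup_KP_K\ge\liminf_KP_K\ge cL_*^3e^{-L_*}\tag{19}$$

at every noise level slightly above $w_s$. ∎

For the upper bound I need the diluted system to be self-averaging. Pinning as a way of removing correlations comes from [16,17], and results close to part (ii) below are in [18]. I give a direct proof for the present model. Let $q_s$ be the posterior error of bit $s$. Let $\alpha^u,\alpha^v$ be the empirical laws of $q_s$ over the loose bits of $u$ and of $v$. They are random channels.

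**Lemma 5.** *Fix $w$ and $\epsilon>0$. One can choose $j=o(K)$ so that:*

*(i) for fixed $k$, the joint posterior of $k$ random loose bits differs from the product of its marginals by $o(1)$ in mean total variation;*

*(ii) every sequence of lengths has a subsequence along which $\alpha^u$ and $\alpha^v$ converge in probability to one deterministic channel.*

*Proof.* Let $e_j$ be the entropy of the outcome of pin $j+1$, given its position and ${\cal D}_j$. It is nonincreasing and at most $\ln2$. Put $l=\lceil K^{2/3}\rceil$. There is $j=O(K^{5/6})$ with $e_j-e_{j+l}\le K^{-1/6}$.

For the next $k$ pins, the mean relative entropy between their joint posterior and the product of its marginals is $ke_j-\sum_{i<k}e_{j+i}=o(1)$. All $k$ positions are loose with probability $\epsilon^k+o(1)$, so Pinsker's inequality gives (i). The same inequality shows that the marginal of a random loose bit changes by $o(1)$ in mean between ${\cal D}_j$ and ${\cal D}_{j+l}$.

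For (ii), fix $\tau\in(0,1]$ and put ${\cal I}({\cal D})=\frac1{2K}\sum_sI_\tau(q_s)$, summed over the loose bits of $u$. Form ${\cal D}'$ from ${\cal D}_j$ using the next $l$ pin positions: each drawn bit is shown through the BSC of parameter $\tau$ if it is a loose bit of $u$. Let

$$F({\cal D})=-\ln\Pr(u,v\,|\,{\cal D}),\qquad X=\big(F({\cal D}_j)-F({\cal D}')\big)/l .$$

The chain rule and the concavity of $I_\tau$ give

$$E[{\cal I}({\cal D}_{j+l})|{\cal D}_j]\le E[X|{\cal D}_j]\le{\cal I}({\cal D}_j).$$

The outer terms differ by $o(1)$ in mean. So ${\cal I}({\cal D}_j)$ concentrates if $X$ does.

By channel symmetry, $F$ depends only on $\Pi$ and on $O(K)$ independent noises, erasure indicators and pin positions. Resampling one of these, or applying a transposition to $\Pi$, alters the observations of at most four bits $J$. Write

$$F({\cal D})=F({\cal D},J)-\ln\Pr(J|{\cal D}).$$

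The first term is unchanged by the alteration. The second has a bounded second moment, since $J$ takes at most 16 values. Now use the Efron–Stein inequality and, for the permutation, the fact that the random transposition walk has spectral gap $2/K$ [19]. They give ${\rm Var}\,F\le CK$ for both sets of data. Hence ${\rm Var}\,X\le CK/l^2\to0$.

By (18), the functions $I_\tau$ and the constants span a dense subspace of $C[0,\frac12]$. So $\alpha^u$ converges in probability whenever its mean does. By symmetry $\alpha^v$ has the same law. ∎

**Lemma 6.** *Let $P$ be as in Theorem 1, and let $w_-<w<w_+$. With $T$ and ${\cal E}$ taken at $w$, there is a channel $a$ such that*

$$g_a\le g_{Ta},\qquad P(w_-)\le3{\cal E}(a),\qquad{\cal E}(a)\le3P(w_+).$$

*Proof.* For $P^{it}_\infty$ take $a=a_\infty$. For the upper limit of $P_K$, choose lengths realizing it at $w_-$. For the lower limit, choose lengths realizing it at $w_+$. Fix $\epsilon$, and let $a_\epsilon$ be the limit in Lemma 5 along a subsequence of these lengths.

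Choose $i$ uniformly. Make a *cavity* by erasing all links and parity outputs of the first encoder at $i-r,\dots,i+r$. Once $i$ is forgotten, the cavity system has density $Y/EY$ relative to the diluted system, where $Y$ counts the fully erased windows. Since ${\rm Var}\,Y=O(K)$ and $EY$ is of order $K$, this density tends to one in mean. Lemma 5 thus holds in the cavity system.

Given the cavity data, the loose bits are paired uniformly at random. So the partners $v_{\Pi(k)}$ of the window positions are distinct, uniformly chosen loose bits. Let $\hat v_{\Pi(k)}$ be their best estimates from the cavity data, with ties broken by fair coins. By Lemma 5, their errors and reliabilities are asymptotically those of independent uses of $a_\epsilon$. By linearity and channel symmetry, these errors and reliabilities are independent of $(u,v)$ and of the noise in the window.

Now consider the diluted system, given that link $i$ is erased. The channel from $u_i$ to the data has profile $g_{a_\epsilon}+o(1)$. With probability at least $1-(4r+1)\epsilon-o(1)$, nothing else in the window is erased, and no pin falls on its bits or their partners. The receiver can then compute the cavity estimates and add $\hat v_{\Pi(k)}$ to the known sum $u_k+v_{\Pi(k)}$. With the channel outputs in the window, this reproduces asymptotically the experiment defining $T_ra_\epsilon$. By data processing,

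$$g_{a_\epsilon}\le g_{T_ra_\epsilon}+(4r+1)\epsilon .$$

Apply the same reasoning to a cavity made of one link. Its two ends are asymptotically independent, and each is seen through $a_\epsilon$. Restoring the link shows that $\tilde P_K\to{\cal E}(a_\epsilon)$.

Let $a$ be a limit point of $a_\epsilon$ as $\epsilon\to0$. Then $g_a\le g_{T_ra}$ for every $r$, and Lemma 4 gives the two remaining inequalities. ∎

*Proof of Theorem 1.* For small $Z$, (11) gives $B(Ta)\le B(a)/2$ for all $a$, so a zero error phase exists. The function $P$ is nondecreasing, and (19) gives $w_c\le w_s$.

Suppose that (I) fails. Take $w_c<w_-<w<w_+$ close to $w_c$, and take $a$ from Lemma 6. Then ${\cal E}(a)$ is small. By (10) and the bound $g_a\le e^{-|x|/2}$, so is $B(a)$.

If $w_c<w_s$, then $\lambda$ stays below a constant less than one, and

$$B(a)\le B(Ta)\le\big(\lambda+CB(a)\big)B(a)$$

forces $B(a)=0$. This gives $P(w_-)=0$, a contradiction. Hence $w_c=w_s$.

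By (17), $a$ satisfies $U(L_{t_0})$. Since $g_a\le g_{Ta}$, Lemma 3(i) shows that it satisfies $U(L_t)$ for all integers $t\ge t_0$. Letting $t\to\infty$ in (16) gives $P(w_-)\le CL_*^3e^{-L_*}$, with $L_*$ taken at $w$. Let $w\downarrow w_-$. Together with (19), this is (5). ∎

The first assertion of Theorem 2 now follows. Under its hypothesis all three functions $P$ vanish up to $w_s$, and (7) with $t\to\infty$ excludes a jump there.

*Proof of Theorem 3.* For code (a) at $w_s$, Lemma 1 shows that $g=g_{a_\infty}$ satisfies $g\le\kappa*g$. The two sides have the same finite integral, so they are equal. Since $\sigma>0$, the Fourier transform of $\kappa$ differs from one almost everywhere. Hence $g=0$.

In the other cases it suffices to find $w<w_s$ at which the mutual information per source bit stays below a constant less than $\ln2$. Fano's inequality then gives $w_c<w_s$, and Theorem 1 gives (I).

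If $\nu=1$ and $h\ge4$, then $\lambda\le2Z^7/(1-Z^4)$, which is below one at $Z^2=2/3$ and slightly beyond. The capacity is at most $(1-Z^2)\ln2$, because the binary entropy is at least $4q(1-q)\ln2$. For $Z^2>2/3$ this is less than $\frac13\ln2$, as required.

For (b) and (c) on the Gaussian channel, put $s=1/w^2$, where $w^2$ is the noise variance. Then $Z=e^{-s/2}$, and $\lambda<1$ means $2Z^5+Z^2<1$. Let ${\cal C}(s)$ be the capacity in nats, and let $\Omega(s)=E(1-2q)^2$.

I use Gallager's syndrome argument [20], in the form with soft outputs [21]. Code (b) satisfies $dz=nu$, and code (c) satisfies $(1+D^5)z=(1+D+D^4+D^5)u$. Each turbo code thus has $2K$ parity checks of weight at most six. The $3K$ hard decisions are determined by the $K$ systematic ones and these $2K$ syndromes. Given the reliabilities, a syndrome has bias $\prod(1-2q)$, so its mean entropy is at most $\ln2-\Omega^6/2$. The mutual information per source bit is therefore at most $3{\cal C}-\Omega^6$.

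Write the channel output as $Y=\sqrt s\,X+G$, with $X=\pm1$ and $G$ standard Gaussian. Then $\Omega=E[E(X|Y)^2]$, and

$$EY^2=1+s,\qquad EY^4=s^2+6s+3,\qquad EY^6=s^3+15s^2+45s+15,$$

$$EXY=\sqrt s,\qquad EXY^3=\sqrt s\,(s+3).$$

Projecting $X$ on the span of $Y$ and $Y^3$ gives

$$\Omega(s)\ge\frac s{1+s}+\frac{2s^3}{Q(s)},\qquad Q(s)=3+15s+21s^2+11s^3+2s^4.\tag{20}$$

Now ${\cal C}(s)=\frac12\int_0^s(1-\Omega)$ by [22]. The Cauchy–Schwarz inequality $\int x^3/Q\ge(\int x^3)^2/\int x^3Q$ then yields

$$2\,{\cal C}(s)\le\ln(1+s)-\frac{s^4}{6+24s+28s^2+\frac{88}7s^3+2s^4}.\tag{21}$$

Take $s=0.5972$. Then $Z<0.7419$, so $2Z^5+Z^2<1$ and $w<w_s$. In (21), $\frac32\ln(1+s)<\ln2+0.00924$ and the fraction exceeds $0.00382$. Hence $3{\cal C}<\ln2+0.00351$. By (20), $\Omega>0.393$, so $\Omega^6>0.00368$. Therefore $3{\cal C}-\Omega^6<\ln2$. ∎

The stability threshold of [4,5] is thus the true threshold for code (a), but not for codes (b) and (c). For code (a) on the Gaussian channel, $1/w_s^2=\ln4$ and $\sigma^2=24\ln2$. At that noise level the decoder still converges, with error of order $t\exp(-(18\pi^2t\ln2)^{1/3})$.

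The correspondence with travelling waves, now proved in the critical region, can be summarized as follows.

| Turbo decoding | KPP dynamics |
|---|---|
| Prior log-odds of a bit | Position $x$ |
| Rescaled Bayes error | Profile $g$ |
| Error events of input weight two | Linear kernel $\Lambda$ |
| Stability threshold | Zero velocity of a free front |
| Bit error probability | $L^3e^{-L}$, for fronts at $\pm L$ |
| Residual error above threshold | Fronts halted at $\pm L_*$ |

Some questions are left open here. Does the ratio of the two sides of (5) converge, or does it oscillate on channels such as the BSC? What is the width of the critical window at finite $K$? Setting $L_*$ equal to $\ln K$ suggests $(\ln K)^{-2}$, but I have not proved this. Finally, the results above do not describe the slowing down at a first order transition, nor the gap between the iterative and optimal thresholds of codes (b) and (c).

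&nbsp;

**References**

1) Sourlas, N., *Nature* 339, 693 (1989).

2) Sourlas, N., *Statistical mechanics and capacity-approaching error-correcting codes*, cond-mat/0106570.

3) Berrou, C., Glavieux, A. and Thitimajshima, P., *Proc. Int. Conf. Comm.*, 1064 (1993).

4) Montanari, A. and Sourlas, N., *Eur. Phys. J.* B 18, 107 (2000).

5) Montanari, A., *Eur. Phys. J.* B 18, 121 (2000).

6) Richardson, T. and Urbanke, R., *Modern Coding Theory*, Cambridge University Press (2008), Chapters 4 and 6.

7) Méasson, C., Montanari, A., Richardson, T. and Urbanke, R., *Maximum a posteriori decoding and turbo codes for general memoryless channels*, Proc. ISIT (2005); see also cs/0511039.

8) Liu, W. and Urbanke, R., arXiv:2009.08640.

9) Brunet, E. and Derrida, B., *Phys. Rev.* E 56, 2597 (1997).

10) Kesten, H., *Stoch. Proc. Appl.* 7, 9 (1978).

11) Derrida, B. and Simon, D., *Europhys. Lett.* 78, 60006 (2007).

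12) Bérard, J. and Gouéré, J.-B., *Electron. J. Probab.* 16, 396 (2011).

13) Berestycki, J., Berestycki, N. and Schweinsberg, J., *Probab. Theory Relat. Fields* 160, 489 (2014).

14) Semerjian, G., Sicuro, G. and Zdeborová, L., *Phys. Rev.* E 102, 022304 (2020).

15) Ding, J., Wu, Y., Xu, J. and Yang, D., *Probab. Theory Relat. Fields* 187, 1 (2023).

16) Montanari, A., *Eur. Trans. Telecomm.* 19, 385 (2008).

17) Coja-Oghlan, A., Krzakala, F., Perkins, W. and Zdeborová, L., *Adv. Math.* 333, 694 (2018).

18) Barbier, J. and Panchenko, D., arXiv:2005.03115.

19) Diaconis, P. and Shahshahani, M., *Z. Wahrsch. Verw. Gebiete* 57, 159 (1981).

20) Gallager, R. G., *Low-Density Parity-Check Codes*, MIT Press (1963).

21) Wiechman, G. and Sason, I., *IEEE Trans. Inform. Theory* 53, 550 (2007).

22) Guo, D., Shamai, S. and Verdú, S., *IEEE Trans. Inform. Theory* 51, 1261 (2005).
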